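\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{{\mathbb C}}
\nc{\Z}{{\mathbb Z}}
\nc{\RR}{{\mathbb R}}
\nc{\M}{{\mathbb M}}
\nc{\g}{{\mathfrak g}}
\nc{\h}{{\mathfrak h}}
\nc{\n}{{\mathfrak n}}
\nc{\bb}{{\mathfrak b}}
\nc{\pp}{{\mathfrak p}}
\nc{\li}{{\mathfrak l}}
\nc{\uu}{{\mathfrak u}}
\nc{\rr}{{\mathfrak r}}
\nc{\zz}{{\mathfrak z}}
\nc{\sli}{{\mathfrak s}}
\nc{\ghat}{\widehat{\g}}
\nc{\Lg}{{}^L\g}
\nc{\tp}{\widetilde{\pp}}
\nc{\tr}{\widetilde{\rr}}
\nc{\tM}{\widetilde{\M}}
\nc{\cS}{{\mathcal S}}
\nc{\cA}{{\mathcal A}}
\nc{\OO}{{\mathcal O}}
\nc{\ka}{\kappa}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\pa}{\partial}
\nc{\crho}{\check\rho}
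\nc{\Fun}{\on{Fun}}
\nc{\End}{\on{End}}
\nc{\Ext}{\on{Ext}}
\nc{\Op}{\on{Op}}
\nc{\Ad}{\on{Ad}}
\nc{\ad}{\on{ad}}
\nc{\gr}{\on{gr}}
\nc{\val}{\on{val}}
\nc{\ppart}{(\!(t)\!)}

\begin{document}

\title[Self-extensions of parabolic Verma modules]{Self-extensions of
parabolic Verma modules and differential forms on opers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\pp$ be any parabolic subalgebra of a simple Lie algebra $\g$. We
determine the algebra of self-extensions of the module over the affine
Kac-Moody algebra $\ghat$ induced from an arbitrary character of
$\pp+t\g[[t]]$. At the critical level it is the algebra of differential
forms on an explicit affine space of opers for the Langlands dual Lie
algebra, and at all other levels it is $\C$. The two extreme cases, the
vacuum module and the Verma modules, are due to Frenkel and Teleman. In
general the endomorphism algebra is finite over the center, but need
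not be a quotient of it. We also show that the theorem becomes false if
the character is replaced by an arbitrary finite-dimensional
irreducible representation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra, $\Lg$ its Langlands dual,
$\ghat_\ka$ the affine Kac-Moody algebra of level $\ka$, and $\ka_c$
the critical level. Let $\pp\subset\g$ be a parabolic subalgebra with
Levi factor $\li$, and put $\tp=\pp+t\g[[t]]$. Each character $\la$ of
$\pp$ defines a parabolic Verma module
$$
\M^\pp_{\la,\ka}=\on{Ind}_{\tp\oplus\C K}^{\ghat_\ka}\C_\la .
$$
For $\pp=\g$ this is the vacuum module, and for a Borel subalgebra it
is a Verma module. In these two cases Frenkel and Teleman \cite{FT}
computed the self-extensions of $\M^\pp_{\la,\ka_c}$ in the category of
Harish-Chandra modules. They found the differential forms on the space
of regular $\Lg$--opers in the first case, and on the space of opers
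with regular singularity and residue $-\la-\rho$ in the second.

Here we treat all $\g$, all $\pp$ and all $\la$. Our main result,
Theorem \ref{main}, is an isomorphism of graded algebras
\begin{equation}\label{intro}
\Ext^\bullet(\M^\pp_{\la,\ka_c},\M^\pp_{\la,\ka_c})\simeq
\Omega^\bullet(\Op^\li_\la),
\end{equation}
under which the deformation of the level gives the de Rham
differential. The space $\Op^\li_\la$ is defined in Section
\ref{slices}. It consists of gauge classes of operators with prescribed
orders of vanishing along the roots of $\Lg$. It is an affine space,
with one coordinate of energy $n$ for each pair $(j,n)$ such that
$n\geq m_j$, where the $m_j$ are the degrees of the basic invariants of
$\li$. For $\ka\neq\ka_c$ the algebra of self-extensions is $\C$.

The closest result obtained since \cite{FT} is that of Frenkel and
Gaitsgory \cite{FG1,FG2}, who kept $\pp=\g$ and proved the analogue of
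\eqref{intro} for all Weyl modules. In their case, as in \cite{FT},
every endomorphism comes from the center of the completed enveloping
algebra. This fails for general $\pp$: we give an example for
$\mathfrak{so}_8$. One might also hope to combine \eqref{intro} with
\cite{FG1,FG2} by inducing from any finite-dimensional irreducible
representation of $\pp$. We show that this is impossible: already for
$\mathfrak{sl}_3$ the endomorphism algebra of such a module may have
zero divisors.

The graded version of \eqref{intro} concerns the cohomology
$H^\bullet(\tp,\li,\Fun\tr)$, where $\tr$ is the pro-nilpotent radical
of $\tp$. For $\pp=\g$ it was computed by Fishel, Grojnowski and
Teleman \cite{FGT} by means of a Laplacian. Slofstra \cite{S} extended
their Laplacian calculation to parahoric subalgebras, but with these
coefficients he determined the cohomology only in the Iwahori case. The
zeroth cohomology is the ring of functions on a local parabolic Hitchin
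base. Baraglia and Kamgarpour \cite{BK} described the image of the
parabolic Hitchin map for the classical groups and $G_2$ and found that
it can be singular in type $D$. They constructed a section in type $A$
and asked for one in the other types. Wang, Wen and Wen \cite{WWW}
proved, in the global setting and following a conjecture of Tachikawa,
that in type $D$ the Hitchin map factors through a finite cover of its
image which is an affine space. Theorem \ref{classical} shows,
uniformly in all types, that the invariants form a polynomial algebra,
that the quotient map has a section, and that the whole cohomology
consists of differential forms.

The method is to let $\la$ vary. A variant of the Laplacian identity of
\cite{FGT,S} shows that the cohomology of the graded family has no
torsion over the space of parameters. For generic values of the
parameter it is controlled by $\li$. The main new step is the
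construction of a Drinfeld-Sokolov slice which is \emph{finite} over
the usual Hitchin base. Normality then identifies the ring of
invariants with the functions on this slice. The same slice, built for
$\Lg$ and with connections in place of Higgs fields, is $\Op^\li_\la$.
We consider modules induced from parahoric subalgebras of $\g[[t]]$
only. In type $A$ these are all parahoric subalgebras up to
automorphism; in the other types we leave the remaining ones open.

The plan of the paper is as follows. Section \ref{harmonic} contains
the Laplacian calculation and Section \ref{slices} the construction of
the slices. In Section \ref{class} we deduce the graded theorem.
Section \ref{general} collects the facts about extensions and the
center that we need, and in Section \ref{quantum} we prove
\eqref{intro}. The two examples are in Section \ref{examples}.

\section{Harmonic cochains for a parahoric subalgebra}\label{harmonic}

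Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n$ and put
$\bb=\h\oplus\n$. Let $\Phi$ be the root system, $W$ the Weyl group,
$\ell$ the rank and $G$ the simply-connected group. Let $\ka_0$ be the
Killing form. On $\g\ppart$ we use the pairing
$(a,b)=\on{Res}\ka_0(a,b)\,dt/t$. By $\Fun V$ we mean the symmetric
algebra of the continuous dual of $V$. Choose generators
$P_1,\dots,P_\ell$ of $(\Fun\g)^G$, of degrees $d_i+1$, and let
$P_{i,n}(X)$ be the coefficient of $t^n$ in $P_i(X(t))$.

Let $\li\supset\h$ be a Levi subalgebra, with roots $\Phi_\li$ and
center $\zz$. Let $I_1,\dots,I_\ell$ be its basic invariants, of
degrees $m_1,\dots,m_\ell$. We call $\nu\in\zz$ \emph{regular} if its
centralizer is $\li$. Put $R=\Fun\zz$ and
$$
\chi(q,s)=\prod_{j=1}^\ell\prod_{n\geq m_j}\frac{1+sq^n}{1-q^n},
\qquad \chi(q)=\chi(q,0).
$$

For $x\in\h_\RR$ consider the derivation $D=D_x=t\pa_t+\ad x$ of
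$\g\ppart$. Let $\li_x$ be its kernel and $\uu_x$ the completed sum of
its positive eigenspaces. Then $\pp_x=\li_x\oplus\uu_x$ is the Lie
algebra of a parahoric subgroup $\mathbf P_x\subset G\ppart$. We say
that $x$ has \emph{type} $\li$ if the roots $\al$ with $\al(x)\in\Z$
are exactly those in $\Phi_\li$. In this case the center of $\li_x$ is
$\zz$, and we set
$$
V_x=\zz\oplus\uu_x,\qquad \pp'_x=[\li_x,\li_x]\oplus\uu_x,\qquad
H^\bullet_x=H^\bullet(\pp_x,\li_x,\Fun V_x),\qquad A_x=H^0_x.
$$

The Chevalley complex $(\Fun V_x\otimes\bigwedge^\bullet
\uu_x^*)^{\li_x}$ has two gradings preserved by the differential. The
\emph{degree} is the polynomial degree in $\Fun V_x$. The \emph{energy}
is defined by giving energy $n$ to the functionals on $\g t^n$. On
$\h$--invariant cochains the energy agrees with the grading defined by
$D$. Hence each energy component is a bounded complex of free
$R$--modules of finite rank. The \emph{character} of an $R$--module
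graded by energy and by cohomological degree is the generating function
of the ranks of its components, in the variables $q$ and $s$
respectively.

Let $X$ be the tautological $V_x$--valued function on $V_x$, and $C$
the tautological odd element of $\uu_x^*\,\widehat\otimes\,\uu_x$.
Since $D$ is invertible on $\uu_x$, the rule
\begin{equation}\label{forms}
dX=DC
\end{equation}
identifies $\Fun V_x\otimes\bigwedge^\bullet\uu_x^*$ with the algebra
$\Omega^\bullet(V_x/\zz)$ of forms along the fibers of $V_x\to\zz$. We
call such a form \emph{basic} if it is $\pp_x$--invariant and is killed
by the contractions $\iota_v$ with the vector fields $[v,X]$,
$v\in\pp'_x$. For example, $df$ is basic for all $f\in A_x$.

The next statement, and the metric used in its proof, are modeled on
\cite{FGT,S}. Since our coefficients are different, we give the
calculation in full.

\begin{prop}\label{hodge}
Let $x$ have type $\li$. Basic forms are cocycles, and the algebra of
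basic forms maps isomorphically onto $H^\bullet_x$. In particular,
$H^\bullet_x$ is a torsion-free $R$--module.
\end{prop}

\begin{proof}
In this proof we drop the subscript $x$. Let $a\mapsto a^*$ be the
antilinear anti-involution of $\g[t,t^{-1}]$ which inverts $t$, fixes
$\h_\RR$ and equals $-1$ on a compact form of $\g$. The Hermitian form
$(a,b^*)$ is positive definite, and $\ad a^*$ is adjoint to $\ad a$. We
write $\pi_E$ for the orthogonal projection onto a subspace $E$. Choose
an orthonormal basis $a_i$ of the polynomial part of $\uu$ with
$Da_i=r_ia_i$, and let $\uu^-$ be the span of the $a_i^*$. Write
$[a_j,a_i]=\sum_kf_{ji}^ka_k$ and $C=\sum c_ia_i$. For $a\in\uu$ let
$b(a)$ be the contraction with $b(a)C=a$, and put $b_i=b(a_i)$.

Give $\Fun V$ the metric in which multiplication by an orthonormal
coordinate is adjoint to the corresponding partial derivative. Give
$\bigwedge\uu^*$ the metric in which $c_i^\dagger=b_i/r_i$. Consider
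the following derivations, where $e\in\li\oplus\uu^-$:
\begin{align*}
QX&=-[C,X], & QC&=-\tfrac12[C,C],\\
\theta_jX&=-[a_j,X], & \theta_jC&=-[a_j,C],\\
T_jX&=-[a_j,X], & T_j(DC)&=-[a_j,DC],\\
U_eX&=-\pi_V[e,X], & U_eC&=-\pi_\uu[e,C].
\end{align*}
Here $Q$ is the Chevalley differential, $\theta_j=Qb_j+b_jQ$, and $T_j$
is the action of $a_j$ on forms. For $e\in\li$, $U_e$ is the action of
$e$. Because $D$ is a derivation, $Q=\sum c_jT_j$. Our choice of
metrics gives $T_j^\dagger=U_{a_j^*}$. We claim that on
$\li$--invariant cochains
\begin{equation}\label{laplace}
QQ^\dagger+Q^\dagger Q=\sum_jr_j^{-1}T_j^\dagger T_j
+\sum_v\iota_v^\dagger\iota_v ,
\end{equation}
where $v$ runs over the $a_j$ and an orthonormal basis of $[\li,\li]$.
All sums are finite on any given cochain. The components of fixed
degree and energy are finite-dimensional, and \eqref{laplace} says that
the harmonic cochains are the basic forms. So \eqref{laplace} implies
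the proposition.

Since $Q^\dagger=\sum r_j^{-1}T_j^\dagger b_j$, the left side of
\eqref{laplace} equals
$\sum_jr_j^{-1}(T_j^\dagger\theta_j+[Q,T_j^\dagger]b_j)$. Evaluating on
$X$ and $C$ and using the Jacobi identity, we find
$$
[Q,T_j^\dagger]=B_j-\sum_ic_i\,U_{(1-\pi_\uu)[a_j^*,a_i]},
$$
where $B_j$ is the odd derivation with $B_jC=0$ and
$B_jX=\pi_V[C,(1-\pi_V)[a_j^*,X]]$. Thus the left side of
\eqref{laplace} is $\sum r_j^{-1}T_j^\dagger
T_j+\Delta_1+\Delta_2+\Delta_3$, where
\begin{gather*}
\Delta_1=\sum_jr_j^{-1}T_j^\dagger(\theta_j-T_j)
-\sum_{i,k}r_k^{-1}c_i\,U_{\pi_{\uu^-}[a_k^*,a_i]}\,b_k,\\
\Delta_2=-\sum_{i,j}r_j^{-1}c_i\,U_{\pi_\li[a_j^*,a_i]}\,b_j,\qquad
\Delta_3=\sum_jr_j^{-1}B_jb_j .
\end{gather*}
For an operator $N$ on $\uu$ commuting with $D$, put
$\widehat N=\sum r_i^{-1}c_i\,b(Na_i)$. For $E=\uu$, $\li$, $\zz$ or
$[\li,\li]$, put $N_E(a)=\sum_j[a_j,\pi_E[a_j^*,a]]$.

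If $f_{ji}^k\neq0$, then $r_k=r_i+r_j$. Therefore
$\theta_j-T_j=-\sum_{i,k}(r_j/r_k)f_{ji}^kc_ib_k$. We also have
$\pi_{\uu^-}[a_k^*,a_i]=-\sum_jf_{ji}^ka_j^*$. Hence
$$
\Delta_1=-\sum_{i,j,k}r_k^{-1}f_{ji}^k\,[T_j^\dagger,c_i]\,b_k
=\sum_{i,j,k,m}r_k^{-1}f_{ji}^k\,\overline{f_{ji}^m}\,c_mb_k
=\widehat N_\uu .
$$
For $e\in\li$ we have $U_eb_j=b([e,a_j])$ on invariant cochains, so
there $\Delta_2=\widehat N_\li$.

To compute $\Delta_3$, put $\xi_{vj}=(a_j^*,[v,X])$. Then
$\iota_v=\sum_jr_j^{-1}\xi_{vj}b_j$, and $\xi_{vi}^\dagger$ is the
derivative along $\pi_V[v^*,a_i]$. The $v^*$ form an orthonormal basis
of the orthogonal complement of $V$, so
$(1-\pi_V)[a_j^*,X]=-\sum_v\xi_{vj}v^*$. It follows that
$B_j=\sum_{i,v}c_i\,\xi_{vj}\,\xi_{vi}^\dagger$. Moving
$\xi_{vi}^\dagger$ to the left of $\xi_{vj}$ gives
$$
\Delta_3=\sum_v\iota_v^\dagger\iota_v-\widehat N,\qquad
N(a)=\sum_v[v,\pi_V[v^*,a]].
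$$
The terms $v=a_j$ contribute $N_\uu+N_\zz$ to $N$. The terms
$v\in[\li,\li]$ contribute
$$
\sum_v[[a,v^*],v]=\sum_{v,j}(a_j^*,[a,v^*])\,[a_j,v]
=N_{[\li,\li]}(a).
$$
So $N=N_\uu+N_\li$, which proves \eqref{laplace}.
\end{proof}

For any coweight $\gamma$ the automorphism $\Ad t^\gamma$ identifies
$H_x^\bullet$ with $H^\bullet_{x-\gamma}$. It preserves $R$, the
$P_{i,n}$ and both gradings. If $x$ has type $\li$, then $\gamma$ can
be chosen so that $x-\gamma\in\zz_\RR$, because a base of $\Phi_\li$ is
part of a base of $\Phi$.

\begin{lem}\label{rank}
Let $x$ have type $\li$. Both $H_x^\bullet$ and its $R$--subalgebra
generated by the $P_{i,n}$ and $dP_{i,n}$ have character $\chi(q,s)$.
\end{lem}

\begin{proof}
We may assume that $x\in\zz_\RR$. Then $\li_x=\li$ and
$\uu_x=t\li[[t]]\oplus(\uu_x\cap\li^\perp\ppart)$. Let $f+\li^e$ be a
Kostant slice in $\li$. By \cite{K2}, $\li=[\li,f]\oplus\li^e$ and the
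$I_j$ are coordinates on $f+\li^e$. For regular $\nu$ put
$$
\Sigma_\nu=\nu+t(f+\li^e[[t]])\subset\nu+\uu_x .
$$
The $t^n$--coefficients $I_{j,n}$ of $I_j(X-\nu)$, $n\geq m_j$, are
coordinates on $\Sigma_\nu$. Loop rotation, corrected by a cocharacter
of the maximal torus so as to fix $tf$, preserves $\Sigma_\nu$ and
gives $I_{j,n}$ the weight $n$. So $\Omega^\bullet(\Sigma_\nu)$ has
Hilbert series $\chi(q,s)$, and restriction of $\h$--invariant forms to
$\Sigma_\nu$ preserves the grading.

The operator $\ad(\nu+tf)$ is invertible on
$\uu_x\cap\li^\perp\ppart$. Therefore
$[\pp'_x,\nu+tf]+t\li^e[[t]]=\uu_x$. Let $\mathbf P'_x$ be the
connected group with Lie algebra $\pp'_x$. We see that the action map
$\mathbf P'_x\times\Sigma_\nu\to\nu+\uu_x$ is a submersion at
$(1,\nu+tf)$, in every finite-dimensional truncation. The pullback of a
basic form under this map is the pullback of its restriction to
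$\Sigma_\nu$. Hence a basic form which restricts to zero on
$\Sigma_\nu$ vanishes on $\nu+\uu_x$. Taking $\nu$ generic, we find
that the character of $H_x^\bullet$ is at most $\chi(q,s)$,
coefficientwise.

Let $W_\li$ be the Weyl group of $\li$. The map $\h/W_\li\to\h/W$ is
\'etale at the image of $\nu$, so it identifies the arcs centered at
this point with the arcs centered at its image. Hence the $P_{i,n}$
generate $\Fun\Sigma_\nu$. The subalgebra in the lemma therefore maps
onto $\Omega^\bullet(\Sigma_\nu)$, and its character is at least
$\chi(q,s)$.
\end{proof}

\section{Slices and opers attached to a Levi subalgebra}\label{slices}

From now on $\li$ is the Levi factor of a parabolic subalgebra
$\pp=\li\oplus\rr$ containing $\bb$. Let $\crho_\li$ be half the sum of
the positive coroots of $\li$. The orthogonal projections $\gamma_\zz$
of the coweights $\gamma$ form a lattice in $\zz_\RR$. So a small
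generic $\xi\in\zz_\RR$ satisfies
\begin{equation}\label{xi}
\crho_\li+\xi\ \text{ has type }\li,\qquad
|\xi|\leq|\xi+\gamma_\zz|\ \text{ for all coweights }\gamma .
\end{equation}
Fix such a $\xi$. Points of this form also occur as good gradings for
the principal nilpotent element of $\li$, see \cite{BG}.

No root vanishes on $\crho_\li+\xi$. Let $w\in W$ be the element for
which $\eta=w(\crho_\li+\xi)$ is dominant, and put $y=-\eta$. Note that
$w$ takes the positive roots of $\li$ to positive roots. The point $y$
has type $w\li$, and we identify $w\zz$ with $\zz$ by means of $w$. Set
\begin{align*}
\bb_y&=\uu_y\cap\bb\ppart=t\h[[t]]\oplus\bigoplus_{\al>0}
t^{\lfloor\al(\eta)\rfloor+1}\g_\al[[t]],\\
\n_y&=\pp_y\cap\n\ppart=\bigoplus_{\al>0}
t^{\lceil\al(\eta)\rceil}\g_\al[[t]],\qquad N_y=\exp\n_y .
\end{align*}
Let $e_i,h_i,f_i$ be Chevalley generators and $p_{-1}=\sum f_i$. Since
$y$ is regular antidominant, $p_{-1}\in\uu_y$.

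For $\epsilon\in\{0,1\}$ consider the operators
\begin{equation}\label{operators}
\epsilon(t\pa_t-w\crho_\li)+p_{-1}+w\nu+v(t),\qquad
\nu\in\zz,\quad v(t)\in\bb_y .
\end{equation}
Both $D_y$ and $\ad(w\zz)$ map $\pp_y$ into $\uu_y$, and
$t\pa_t-w\crho_\li=D_y+w\xi$. Hence $N_y$ acts by conjugation on the
set of these operators, preserving $\nu$. Denote the quotient by
$\cS^\epsilon$.

The map $\ad p_{-1}:\n_y\to\bb_y$ is injective. Choose a complement
$\sli$ to its image which is graded by height and by powers of $t$.

\begin{lem}\label{ds}
Every $N_y$--orbit contains exactly one operator \eqref{operators} with
$v\in\sli$. Thus $\cS^\epsilon\simeq\zz\times\sli$, and
$\Fun\cS^\epsilon$ is a polynomial $R$--algebra with
$\#\{j:m_j\leq n\}$ generators of energy $n$. Its character is
$\chi(q)$.
\end{lem}

\begin{proof}
The first assertion is proved as in \cite{DS}. Conjugation by $\exp a$,
with $a\in\n_y$ of height $k+1$, adds $[a,p_{-1}]$ to the height $k$
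component of $v$ and does not change the lower components. Induction on
$k$ gives a unique element of $N_y$ bringing $v$ into $\sli$, and it
depends polynomially on the operator.

The $t^n$--component of $\sli$ is zero for $n\leq0$. For $n\geq1$ its
dimension is
$$
\ell+\#\{\al>0:\al(\eta)<n\}-\#\{\al>0:\al(\eta)\leq n\}.
$$
By \eqref{xi}, this is $\ell$ minus the number of roots of height $n$
in $\Phi_\li$. The latter number is $\#\{j:m_j>n\}$, by \cite{K1}.
\end{proof}

The choice of $y$ is dictated by the next lemma. Let $N$ and $N_-$ be
the subgroups of $G$ with Lie algebras $\n$ and $\n_-$.

\begin{lem}\label{key}
If $g\in N\ppart$ and $\Ad(g)p_{-1}\in\uu_y$, then $g\in N_y$.
\end{lem}

\begin{proof}
By the Iwasawa decomposition, $g^{-1}=g_-\tau k$, where
$g_-\in N_-\ppart$, $k\in\mathbf P_y$, and $\tau$ represents an element
of the affine Weyl group. Let $y'$ be the image of $y$ under this
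element, so that $\Ad(\tau)\uu_y=\uu_{y'}$. Then
$\Ad(g_-^{-1})p_{-1}\in\uu_{y'}$. The component of height $-1$ of this
vector is $p_{-1}$. So every $f_i$ lies in $\uu_{y'}$, that is, $y'$ is
regular antidominant.

The point $-y'$ is $W$--conjugate to $\crho_\li+\xi+\gamma$ for some
coweight $\gamma$. The projection of $\crho_\li+\xi+\gamma$ to
$\h\cap[\li,\li]$ is a regular integral coweight of $[\li,\li]$, so its
length is at least $|\crho_\li|$. The projection to $\zz$ has length at
least $|\xi|$, by \eqref{xi}. Therefore $|y'|\geq|y|$.

Let $E$ be an irreducible representation of $G$. Define a valuation on
$E\ppart$ by setting $\val_y(ut^n)=n+\mu(y)$ for a non-zero vector $u$
of weight $\mu$, and by taking the minimum over the components in
general. It is preserved by $\mathbf P_y$, and
$\val_{y'}\circ\,\tau=\val_y$. Let $u$ be a lowest weight vector, of
weight $\mu$. As $g_-$ fixes $u$, we get
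$$
\val_y(gu)=\val_y(\tau^{-1}u)=\mu(y').
$$
On the other hand $u$ is the weight $\mu$ component of $gu$, so
$\val_y(gu)\leq\mu(y)$. Thus $\mu(y')\leq\mu(y)$ for all antidominant
weights $\mu$, and hence for all real antidominant $\mu$. Taking
$\mu=\ka_0(y',\cdot)$ and $\mu=\ka_0(y,\cdot)$, we obtain
$|y'|^2\leq\ka_0(y,y')\leq|y|^2$. It follows that $y'=y$ and
$\val_y(gu)=\mu(y)$.

Suppose that $g\notin N_y$. Multiplying $g$ on the left by an element
of $N_y$ does not change $\val_y(gu)$. So we may assume that the
non-zero component $a$ of smallest height in $\log g$ is not in $\n_y$.
Take $\mu$ regular, so that no positive root vector kills $u$. Then
$\val_y(au)<\mu(y)$. But $au$ is a sum of weight components of $gu$,
which is a contradiction.
\end{proof}

\begin{prop}\label{finite}
The algebra $\Fun\cS^0$ is a finitely generated module over its
subalgebra $R[P_{i,n}]_{n\geq0}$.
\end{prop}

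\begin{proof}
Give degree $1$ to the coordinates on $\zz$ and degree $k+1$ to the
coordinates of height $k$ on $\sli$. This grading is positive, and
$P_{i,n}$ is homogeneous of degree $d_i+1$. By the graded Nakayama
lemma it suffices to set $\nu=0$ and to show that
$F=\Fun(p_{-1}+\sli)/(P_{i,n})$ is finite-dimensional.

We use Kostant's theorem \cite{K3}: if $\mathfrak k$ is a graded
complement to $[p_{-1},\n]$ in $\bb$, then the action map
$N\times(p_{-1}+\mathfrak k)\to p_{-1}+\bb$ is an isomorphism and the
$P_i$ are coordinates on $p_{-1}+\mathfrak k$. For large $n$ the
$t^n$--component of $\sli$ is such a complement. For $v=\sum v_mt^m$,
the function $P_{i,n}$ is the sum of $dP_i(p_{-1})(v_n)$ and a
polynomial in the $v_m$, $m<n$. So for large $n$ the coordinates of
$v_n$ can be eliminated from $F$, and $F$ is finitely generated.

A $\C$--point of $F$ is an element $v\in\sli$ with $P_i(p_{-1}+v)=0$
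for all $i$. By Kostant's theorem over $\C\ppart$, we have
$p_{-1}+v=\Ad(g)p_{-1}$ with $g\in N\ppart$. Lemma \ref{key} gives
$g\in N_y$, and Lemma \ref{ds} gives $v=0$. Having only one point, $F$
is finite-dimensional.
\end{proof}

We can now define our space of opers. Apply the constructions of this
section to $\Lg$, whose Cartan subalgebra is $\h^*$, and to the Levi
subalgebra dual to $\li$. The center of this Levi subalgebra is the
space $\zz^*\subset\h^*$ of characters of $\pp$, the role of
$\crho_\li$ is played by the half-sum $\rho_\li$ of the positive roots
of $\li$, and the degrees $m_j$ are unchanged. Note that
$\rho-\rho_\li\in\zz^*$. Denote the resulting spaces by
${}^L\cS^\epsilon$. For $\la\in\zz^*$ let $\Op^\li_\la$ be the fiber of
${}^L\cS^1$ over $\nu=\rho_\li-\rho-\la$:
\begin{equation}\label{opers}
\Op^\li_\la=\Bigl\{\pa_t+\frac1t\bigl(p_{-1}-w(\la+\rho)+v(t)\bigr),\
v(t)\in{}^L\bb_y\Bigr\}\Big/\,{}^LN_y .
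\end{equation}
Passing to ${}^LN\ppart$--gauge classes, we obtain a map from
$\Op^\li_\la$ to the space $\Op_{\Lg}(D^\times)$ of opers on the
punctured disc. For $\li=\h$ the space \eqref{opers} is that of all
opers with regular singularity and residue $-\la-\rho$. For $\li=\g$,
conjugation by $t^{-\rho}$ identifies it with the space of regular
opers. These are the two spaces which appear in \cite{FT}.

\section{Cohomology of the classical parabolic Verma module}
\label{class}

Put $\tr=\rr+t\g[[t]]$. If $x\in\zz_\RR$ is small and positive on the
roots of $\rr$, then $x$ has type $\li$, $\pp_x=\tp$ and $\uu_x=\tr$.
The classical parabolic Verma module is
$\on{Sym}(\g\ppart/\tp)=\Fun\tr$.

\begin{thm}\label{classical}
Let $x$ have type $\li$. There is an isomorphism of $R$--algebras
$A_x\simeq\Fun\cS^0$ preserving the energy and the $P_{i,n}$. The
pullback of forms gives an isomorphism
$$
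\Omega^\bullet(A_x/R)\simeq H^\bullet_x .
$$
Moreover, $A=(\Fun\tr)^{\tp}$ is isomorphic to the polynomial algebra
$\Fun\sli$, and
$$
H^\bullet(\tp,\li,\Fun\tr)\simeq\Omega^\bullet(A).
$$
\end{thm}

\begin{proof}
We first treat the point $y$, and then pass to the other points by
crossing walls.

Restriction of basic forms to $p_{-1}+w\zz+\sli\subset V_y$ gives an
energy-preserving homomorphism
$\on{res}:H_y^\bullet\to\Omega^\bullet(\cS^0/\zz)$. Let $\mathbb K$ be
the fraction field of $R$. By Lemmas \ref{rank} and \ref{ds}, the
domains $A_y\otimes_R\mathbb K$ and $\Fun\cS^0\otimes_R\mathbb K$ both
have Hilbert series $\chi(q)$, which converges for $0<q<1$. Suppose
that $\on{res}$ kills a non-zero element of $A_y$ of energy $n$. Then
the image has Hilbert series at most $(1-q^n)\chi(q)$. By Proposition
\ref{finite} there is a constant $c$ with
$\chi(q)\leq c(1-q^n)\chi(q)$ for $0<q<1$. This is false near $q=1$.

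So $A_y\to\Fun\cS^0$ is injective, and by equality of the Hilbert
series it is bijective over $\mathbb K$. Thus $\Fun\cS^0$ is integral
over $A_y$ and has the same fraction field. But $A_y$ is integrally
closed, being a ring of invariants in a polynomial algebra. Hence
$A_y=\Fun\cS^0$.

It follows that the composition
$\Omega^\bullet(A_y/R)\to H_y^\bullet\to\Omega^\bullet(\cS^0/\zz)$ is
an isomorphism. All three terms have character $\chi(q,s)$, so the
kernel of $\on{res}$ is a torsion $R$--module. It vanishes by
Proposition \ref{hodge}. This proves the first two assertions for $y$.
Applying $w^{-1}$ and a suitable $\Ad t^\gamma$, we obtain them for one
point of $\zz_\RR$ of type $\li$.

The points of type $\li$ in $\zz_\RR$ form the complement of a locally
finite arrangement of hyperplanes, and $\pp_x$ depends only on the
chamber containing $x$. Let $x,x'$ lie in adjacent chambers, and let
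$o$ be a point on their common wall. We compare $H_x^\bullet$ and
$H_{x'}^\bullet$ by inducing to $\mathbf P_o$, as in the proof of
\cite[Proposition 5.2]{FT}. Let $L_o$ be the Levi factor of
$\mathbf P_o$. The image of $\mathbf P_x$ in $L_o$ is a parabolic
subgroup $\overline P$ with Lie algebra $\li\oplus\overline\rr$, and
$V_x$ is the preimage of $\zz\oplus\overline\rr$ in $\pp_o$. Consider
the proper map
$$
Y=L_o\times^{\overline P}(\zz\oplus\overline\rr)\longrightarrow
\zz\times\li_o,\qquad (g,\nu+a)\mapsto(\nu,\Ad(g)(\nu+a)),
$$
familiar from the theory of decomposition varieties \cite{Br}. For
regular $\nu$ the space $\nu+\overline\rr$ is a free orbit of the
unipotent radical of $\overline P$. So this map is birational onto the
closure $Y_0$ of the set of pairs $(\nu,\Ad(g)\nu)$, an affine variety
which does not depend on $\overline P$. The canonical bundle of $Y$ is
trivial. By the Grauert-Riemenschneider theorem \cite{GR},
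$H^i(Y,\OO)=0$ for $i>0$. Also, $H^0(Y,\OO)$ is the normalization of
$\Fun Y_0$.

Relative Lie algebra cohomology agrees here with the cohomology of the
pro-algebraic group, and
$\mathbf P_o\times^{\mathbf P_x}V_x=Y\times_{\li_o}\pp_o$. Shapiro's
lemma now gives
$$
H_x^\bullet\simeq H^\bullet\bigl(\mathbf P_o,\,
H^0(Y,\OO)\otimes_{\Fun\li_o}\Fun\pp_o\bigr).
$$
The right side is the same for $x$ and $x'$. We conclude that
$H_x^\bullet\simeq H_y^\bullet$ for every $x$ of type $\li$, compatibly
with degree and energy. On $H^0$ this is an isomorphism of
$R$--algebras preserving the $P_{i,n}$.

In particular $A_x\simeq\Fun\cS^0$. The $R$--module
$\Omega^\bullet(A_x/R)$ is then free with character $\chi(q,s)$. By
Lemma \ref{rank} its image in $H^\bullet_x$ has the same character, so
the pullback map is injective. In each degree and energy its source and
target have the same finite dimension, because this is so for $y$.
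Hence it is bijective.

Finally, a bounded complex of free $R$--modules with free cohomology
splits, so its cohomology commutes with base change. Setting $\nu=0$,
we obtain the last assertion.
\end{proof}

\begin{remark}
The proof also gives the degrees of the generators of $A$. The number
of those of energy $n\geq1$ and degree $k+1$ is
$$
\#\{\al>0:\on{ht}\al=k,\ \al(\eta)<n\}-
\#\{\al>0:\on{ht}\al=k+1,\ \al(\eta)\leq n\},
$$
where the first term is replaced by $\ell$ if $k=0$. The section of the
quotient map mentioned in the introduction is $p_{-1}+\sli$. It lies in
the radical $\uu_y$ of the associated parahoric subalgebra $\pp_y$,
which has the same ring of invariants but need not be conjugate to
$\tp$.\qed
\end{remark}

\section{Generalities on the universal module and its extensions}
\label{general}

We normalize $\ghat_\ka$ as in \cite{FT}, so that
$\ka_c=-\frac12\ka_0$, and the central element $K$ acts as the identity
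on all modules. Let $\widetilde P\subset G[[t]]$ be the group of $\tp$.
For $\la\in\zz^*$, extensions are taken in the category of smooth
$\ghat_\ka$--modules on which the action of $\tp$, twisted by $-\la$,
integrates to $\widetilde P$. For $\M=\M^\pp_{\la,\ka}$ we have
\begin{equation}\label{shapiro}
\Ext^\bullet(\M,\M)\simeq H^\bullet(\g\ppart,\li,\End_\C\M)\simeq
H^\bullet(\tp,\li,\M\otimes\C_{-\la}).
\end{equation}
The first isomorphism takes the Yoneda product to the cup product. The
second is given by restricting a cochain to $\tp$ and applying it to
the generating vector. This is \cite[Proposition 2.1, Lemma 3.1 and
Section 5]{FT}. The proofs there apply to any $\pp$, since all they use
about $\widetilde P$ is that it is the semi-direct product of a
connected reductive group and a pro-unipotent group.

Let $\tp'=[\li,\li]\oplus\tr$, and define the universal module
$$
\tM_\ka=\on{Ind}_{\tp'\oplus\C K}^{\ghat_\ka}\C,
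$$
with generating vector $\mathbf v$. We identify $R$ with
$\on{Sym}\zz=\Fun\zz^*$ using $\ka_0$. It acts freely on $\tM_\ka$ by
right multiplication, and the fiber at $\la$ is $\M^\pp_{\la,\ka}$. The
adjoint action of $\tp$ on $\tM_\ka$ specializes to the action on
$\M^\pp_{\la,\ka}\otimes\C_{-\la}$. It preserves the PBW filtration,
and
$$
\gr\tM_\ka=\on{Sym}(\g\ppart/\tp')=\Fun V_x ,
$$
where, from now on, $x\in\zz_\RR$ is such that $\pp_x=\tp$. Write
$\tM=\tM_{\ka_c}$ and set
$$
E^\bullet=H^\bullet(\g\ppart,\li,\End_R\tM)\simeq
H^\bullet(\tp,\li,\tM),\qquad \cA=E^0 .
$$
The isomorphism is Shapiro's lemma over $R$. Thus $E^\bullet$ is an
associative $R$--algebra, and $\cA$ consists of the $R$--linear
endomorphisms of the $\ghat_{\ka_c}$--module $\tM$. Left multiplication
by $a\in\cA$ is computed on the second complex by applying $a$ to the
values of a cochain. This operation is filtered, and its symbol is
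multiplication by the symbol of $a\mathbf v$.

Following \cite{FT}, we vary the level: $\ka=\ka_c+h\ka_0$. The
complexes $C^\bullet(\g\ppart,\li,\End_R\tM_\ka)$ form a family of DG
algebras. As in \cite[Lemma 4.3]{FT}, the $h$--linear term of the
differential induces an odd $R$--linear derivation $\delta$ of
$E^\bullet$ with $\delta^2=0$.

To compute $\delta$ on the second complex, identify $\tM_\ka$ with
$U(\rr_-+t^{-1}\g[t^{-1}])\otimes R$, where $\rr_-$ is opposite to
$\rr$. The differential becomes $Q_0+hQ_1$, and $Q_1$ induces $\delta$.
The $h$--linear term in the commutator of $a\in\tp$ and
$b\in\g\ppart$ is $(t\pa_ta,b)$. So $Q_1$ lowers the PBW filtration by
one, and its symbol is the derivation $d'$ given by $d'X=t\pa_tC$,
$d'C=0$. Let $\pa_x$ be the derivative along the vector
$x\in\zz\subset V_x$. Comparing with \eqref{forms}, we find that
$d'=d+[Q,\pa_x]$. Therefore
\begin{equation}\label{symbol}
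\text{the symbol of $Q_1$ induces the de Rham differential on
$H_x^\bullet$.}
\end{equation}

Finally, let $Z$ be the center of the completed enveloping algebra of
$\ghat_{\ka_c}$. We will use the following results of Feigin and
Frenkel; see \cite{FF,F1} and \cite[Chapters 4, 6 and 8]{F2}.

\smallskip\noindent
(Z1) There is an isomorphism $Z\simeq\Fun\Op_{\Lg}(D^\times)$. Write an
oper in the canonical form
$\pa_t+p_{-1}+\sum_{i,n}S_{i,n}t^{n-d_i-1}p_i$, where the $p_i$, of
heights $d_i$, span the Kostant slice of $\Lg$. The $S_{i,n}$ are
topological generators of $Z$. The element $S_{i,n}$ has energy $n$ and
PBW degree $d_i+1$, and its symbol is $P_{i,n}$ for a suitable choice
of the generators $P_i$. In particular, $S_{i,n}$ kills $\tM$ for
$n<0$.

\smallskip\noindent
(Z2) For every $\psi(t)\in\la/t+\h^*[[t]]$ there is a Wakimoto module
of critical level on which $Z$ acts through the oper
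$\pa_t+p_{-1}-\psi(t)$. It contains a subspace killed by $t\g[[t]]$
which, as a $\g$--module, is the contragredient Verma module of highest
weight $\la$.

\section{Self-extensions of the parabolic Verma modules}\label{quantum}

We begin with the universal module. Let $Z_R$ be the polynomial algebra
$R[S_{i,n}]_{n\geq0}$.

\begin{prop}\label{family}
We have $\gr E^\bullet=H_x^\bullet$. The algebra $\cA$ is a polynomial
$R$--algebra with character $\chi(q)$, and it is finite over $Z_R$. The
rule $a_0\,da_1\cdots da_k\mapsto a_0\,\delta a_1\cdots\delta a_k$
defines an isomorphism of DG algebras
$\Omega^\bullet(\cA/R)\simeq E^\bullet$.
\end{prop}

\begin{proof}
The PBW filtration gives a spectral sequence with first term
$H_x^\bullet$ which converges to $E^\bullet$. Its differentials are
$R$--linear and preserve the energy. Let $a_0,\dots,a_k\in\cA$ have
symbols $\overline a_0,\dots,\overline a_k$. The cocycle
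\begin{equation}\label{cocycle}
a_0Q_1a_1Q_1\cdots a_{k-1}Q_1a_k\mathbf v
\end{equation}
represents $a_0\,\delta a_1\cdots\delta a_k$. By \eqref{symbol}, it
lifts the class $\overline a_0\,d\overline a_1\cdots d\overline
a_k\in H_x^k$. So all differentials kill this class.

By (Z1), this applies to the $R$--subalgebra generated by the $P_{i,n}$
and $dP_{i,n}$. By Lemma \ref{rank}, the quotient of $H^\bullet_x$ by
this submodule is torsion. The first non-zero differential would
therefore be a non-zero map from a torsion module to $H_x^\bullet$,
contrary to Proposition \ref{hodge}. Hence the spectral sequence
degenerates and $\gr E^\bullet=H_x^\bullet$.

By Theorem \ref{classical}, $E^\bullet$ is then free over $R$. So
specialization gives isomorphisms of algebras
\begin{equation}\label{fiber}
E^\bullet\otimes_R\C_\la\simeq
\Ext^\bullet(\M^\pp_{\la,\ka_c},\M^\pp_{\la,\ka_c}).
\end{equation}
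The center $Z$ acts by endomorphisms of the identity functor, so its
image in each of these Yoneda algebras is central. Therefore the image
of $Z_R$ is central in $E^\bullet$. By Lemma \ref{rank} this image has
the same character as $\cA$, so every $a\in\cA$ has a central multiple
$ra$ with $0\neq r\in R$. As $E^\bullet$ is torsion-free, $\cA$ is
central in $E^\bullet$.

In particular $\cA$ is commutative. Since $\gr\cA=A_x$, Theorem
\ref{classical} and Proposition \ref{finite} show that $\cA$ is
polynomial over $R$ and finite over $Z_R$. Applying $\delta$ to the
identity $a\,\delta b=(\delta b)\,a$, we obtain
$\delta a\,\delta b=-\delta b\,\delta a$ for $a,b\in\cA$. So the rule
in the proposition defines a homomorphism of DG algebras. By
\eqref{cocycle}, its associated graded map is the isomorphism
$\Omega^\bullet(A_x/R)\to H_x^\bullet$ of Theorem \ref{classical}.
\end{proof}

Next we identify the spectrum of $\cA$. We regard ${}^L\cS^1$ as the
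family of the spaces $\Op^\li_\la$, $\la\in\zz^*$. These opers have
regular singularity, so the $S_{i,n}$ with $n<0$ vanish on them. The
other $S_{i,n}$ make $\mathcal B=\Fun{}^L\cS^1$ a $Z_R$--algebra.

\begin{prop}\label{spectrum}
The images of $Z_R$ in $\cA$ and in $\mathcal B$ are the same quotient
of $Z_R$, and both $\cA$ and $\mathcal B$ are its normalization. Hence
there is a canonical isomorphism of $Z_R$--algebras
$\cA\simeq\mathcal B$.
\end{prop}

\begin{proof}
Consider the operators $t\pa_t+p_{-1}+v(t)$ with $v\in{}^L\bb[[t]]$,
and give degree $k+1$ to the coordinates of height $k$. The reduction
to canonical form is homogeneous if $\pa_t$ is given degree one. So
$S_{i,n}$ is a polynomial of degree at most $d_i+1$, and its component
of degree $d_i+1$ is ${}^LP_{i,n}(p_{-1}+v)$, for suitable basic
invariants ${}^LP_i$ of $\Lg$. Proposition \ref{finite}, applied to
$\Lg$, therefore shows that $\mathcal B$ is finite over $Z_R$.

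Let $J_\cA$ and $J_{\mathcal B}$ be the kernels of the maps from $Z_R$
to $\cA$ and $\mathcal B$. We compare both with the ideal
$J\subset Z_R$ of functions vanishing on the family of Miura opers
\begin{equation}\label{miura}
t\pa_t+p_{-1}-\la-\rho+u(t),\qquad\la\in\zz^*,\quad u(t)\in t\h^*[[t]].
\end{equation}

First, the character of $Z_R/J$ is at least $\chi(q)$. Indeed, on this
family the top components of the $S_{i,n}$ are the coefficients of
${}^LP_i(-\la+u(t))$. Let $\la$ be a regular element of $\zz^*$. As in
the proof of Lemma \ref{rank}, these coefficients generate the same
algebra as the $t^n$--coefficients, $n\geq m_j$, of the basic
invariants of $W_\li$ evaluated on $u(t)$. The latter are algebraically
independent, since the Jacobian of the basic invariants is not
identically zero.

Second, $J_\cA\subset J$. Conjugation by $t^{-\rho}$ shows that
\eqref{miura} is one of the opers in (Z2). The highest weight vector of
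a contragredient Verma module generates its simple submodule. For
$\la\in\zz^*$ this vector is therefore killed by $[\li,\li]\oplus\rr$.
So there is a non-zero map from $\M^\pp_{\la,\ka_c}$ to the Wakimoto
module, and the inclusion follows.

Third, $J_{\mathcal B}\subset J$. It suffices to show that
\eqref{miura} lies in the image of $\Op^\li_\la$ for a Zariski dense
set of $\la$. We take those $\la$ for which
$\langle\la+\rho,\check\al\rangle\notin\Z$ for all
$\al\notin\Phi_\li$, and use the standard Riccati transformation. For
$\sigma(t)\in\h^*[[t]]$, conjugation by $\exp(g(t)e_i)$ takes
$t\pa_t+p_{-1}+\sigma$ to $t\pa_t+p_{-1}+\sigma+g\al_i$, provided that
$$
tg'+\langle\sigma,\check\al_i\rangle g+g^2=0 .
$$
We look for a power series solution with
$g_0=-\langle\sigma(0),\check\al_i\rangle$. The equation expresses
$(n+g_0)g_n$ through the earlier coefficients, so a solution exists if
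$g_0\notin\Z$. It replaces $\sigma(0)$ by $s_i\sigma(0)$. Apply this
along a reduced expression for $w$. The coroots that occur are those of
the positive roots made negative by $w$, and none of these roots is in
$\Phi_\li$. So each step is possible. We arrive at an operator
$t\pa_t+p_{-1}-w(\la+\rho)+\widetilde u(t)$ with
$\widetilde u\in t\h^*[[t]]\subset{}^L\bb_y$, as required.

Now $\cA$ and $\mathcal B$ are torsion-free over $R$ and have character
$\chi(q)$. The three statements above imply that
$J_\cA=J=J_{\mathcal B}$, and that $Z_R/J$ has character $\chi(q)$. So
$\cA$ and $\mathcal B$ both have the same fraction field as $Z_R/J$.
They are finite over it, and they are integrally closed because they
are polynomial algebras.
\end{proof}

In particular, $\Op^\li_\la$ does not depend on the choice of $\xi$. We
can now state the main result.

\begin{thm}\label{main}
Let $\pp$ be any parabolic subalgebra of $\g$ containing $\bb$, with
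Levi factor $\li$, and let $\la$ be any character of $\pp$.

\smallskip\noindent{\em(1)} There is a canonical isomorphism of
$Z$--algebras
$$
\End_{\ghat_{\ka_c}}\M^\pp_{\la,\ka_c}\simeq\Fun\Op^\li_\la .
$$
This is a polynomial algebra with $\#\{j:m_j\leq n\}$ generators of
energy $n$, and it is finite over $Z$.

\smallskip\noindent{\em(2)} It extends to an isomorphism of graded
algebras
$$
\Ext^\bullet(\M^\pp_{\la,\ka_c},\M^\pp_{\la,\ka_c})\simeq
\Omega^\bullet(\Op^\li_\la),
$$
which takes the derivation $\delta$ defined by the deformation of the
level to the de Rham differential.

\smallskip\noindent{\em(3)} For $\ka\neq\ka_c$ we have
$\Ext^\bullet(\M^\pp_{\la,\ka},\M^\pp_{\la,\ka})=\C$.
\end{thm}

\begin{proof}
Parts (1) and (2) follow from Propositions \ref{family} and
\ref{spectrum} and Lemma \ref{ds}, by the specialization \eqref{fiber}.

For (3), write $\ka=\ka_c+h\ka_0$ with $h\neq0$, and consider the PBW
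spectral sequence for the last cohomology in \eqref{shapiro}. By
Theorem \ref{classical}, its first term is $\Omega^\bullet(A)$ at every
level. At the critical level the spectral sequence degenerates, because
by (2) the first term and the limit have the same finite dimension in
each energy. By \eqref{symbol}, the first differential at level $\ka$
is therefore $h$ times the de Rham differential. Since $A$ is a
polynomial algebra, the next term is $\C$.
\end{proof}

\section{Two examples}\label{examples}

The first example shows that the normalization in Proposition
\ref{spectrum} cannot be omitted.

\begin{prop}
Let $\g=\mathfrak{so}_8$, let $[\li,\li]$ be of type $A_2$, and let
$\la=\rho_\li-\rho$. Then the map
$Z\to\End_{\ghat_{\ka_c}}\M^\pp_{\la,\ka_c}$ is not surjective.
\end{prop}

\begin{proof}
By triality we may assume that the roots of $\li$ are
$\varepsilon_i-\varepsilon_j$ with $i,j\leq3$, in the usual
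coordinates. Then $\rho_\li=(1,0,-1,0)$. Take $\xi=(a,a,a,-b)$ with
$0<a<b$ small, so that
$$
\eta=(1+a,1-a,b,a),\qquad w\rho_\li=(1,1,0,0).
$$
The roots of height $2$ are $\varepsilon_1-\varepsilon_3$,
$\varepsilon_2-\varepsilon_4$, $\varepsilon_2+\varepsilon_4$, with
values $1+a-b$, $1-2a$, $1$ on $\eta$. The roots of height $3$ are
$\varepsilon_1-\varepsilon_4$, $\varepsilon_1+\varepsilon_4$,
$\varepsilon_2+\varepsilon_3$, with values $1$, $1+2a$, $1-a+b$. Hence
the $t^1$--component of ${}^L\bb_y$ has dimension $2$ in height $2$,
and that of ${}^L\n_y$ has dimension $1$ in height $3$.

The map $\ad p_{-1}$ from height $3$ to height $2$ is bijective. So
there is a vector $c$ of height $3$ with $t[c,p_{-1}]\in{}^L\bb_y$ and
$tc\notin{}^L\n_y$. Let $\nabla=t\pa_t+p_{-1}-w\rho_\li$, a point of
$\Op^\li_\la$. All roots of height $3$ take the value $1$ on
$w\rho_\li$, so $[tc,\nabla]=t[c,p_{-1}]$. This is a tangent vector to
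$\Op^\li_\la$ which becomes zero in $\Op_{\Lg}(D^\times)$. It is not
zero in $\Op^\li_\la$, because $[\,\cdot\,,\nabla]$ is injective on
${}^L\n\ppart$. So $\Op^\li_\la\to\Op_{\Lg}(D^\times)$ is not a closed
embedding, and Theorem \ref{main}(1) gives the result.
\end{proof}

The second example shows that Theorem \ref{main} does not extend to all
irreducible representations of $\pp$.

\begin{prop}
Let $\g=\mathfrak{sl}_3$ and let $\pp$ be a maximal parabolic
subalgebra. Let $\M$ be the $\ghat_{\ka_c}$--module induced from the
two-dimensional irreducible representation $\g/\pp$ of $\tp$. Then the
image of $Z$ in $\End_{\ghat_{\ka_c}}\M$ contains non-zero elements
with zero product.
\end{prop}

\begin{proof}
Write $\M_\la$ for $\M^\pp_{\la,\ka_c}$, and let $\mu\neq0$ be the
character of $\pp$ on $\bigwedge^2(\g/\pp)$. The complex
$U(\g)\otimes_{U(\pp)}\bigwedge^\bullet(\g/\pp)$ is a resolution of the
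trivial $\g$--module. Inducing it to $\ghat_{\ka_c}$, we obtain an
exact sequence
$$
0\to\M_\mu\to\M\to\M_0
$$
in which the last map is not zero.

Here $\dim\zz=1$ and $(m_1,m_2)=(1,2)$. So the energy one component of
$A_x$ is a free $R$--module of rank one. Let $P_1$ be the quadratic and
$P_2$ the cubic invariant. The function $P_{1,1}$ generates this
component, because it is homogeneous and does not vanish on $\tr$. The
function $P_{2,1}$ is not zero on $V_x$, because its value at
$\nu+t\nu$ is $3P_2(\nu)$. Since $\gr\cA=A_x$, it follows that
$S_{2,1}=c\,S_{1,1}$ in $\cA$, where $c\in R$ is a polynomial of degree
exactly one. In particular, $c(0)\neq c(\mu)$.

Put $z_\la=S_{2,1}-c(\la)S_{1,1}\in Z$. It acts on $\M_{\la'}$ as
$(c(\la')-c(\la))S_{1,1}$. The operator $S_{1,1}$ is injective on
$\M_{\la'}$, since its symbol is a non-zero element of the domain
$\Fun\tr$. Thus $z_0$ is non-zero on the submodule $\M_\mu$ of $\M$,
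and $z_\mu$ is non-zero on the image of $\M$ in $\M_0$. On the other
hand, $z_0$ maps $\M$ into $\M_\mu$, which is killed by $z_\mu$. Hence
$z_\mu z_0=0$ on $\M$.
\end{proof}

\begin{thebibliography}{WWW}

\bibitem[BK]{BK} D. Baraglia and M. Kamgarpour, {\em On the image of
the parabolic Hitchin map}, arXiv:1703.09886.

\bibitem[Br]{Br} A. Broer, {\em Decomposition varieties in semisimple
Lie algebras}, Canad. J. Math. {\bf 50} (1998) 929--971.

\bibitem[BG]{BG} J. Brundan and S. Goodwin, {\em Good grading
polytopes}, Proc. London Math. Soc. {\bf 94} (2007) 155--180.

\bibitem[DS]{DS} V. Drinfeld and V. Sokolov, {\em Lie algebras and
equations of Korteweg-de Vries type}, J. Soviet Math. {\bf 30} (1985)
1975--2036.

\bibitem[FF]{FF} B. Feigin and E. Frenkel, {\em Affine Kac-Moody
algebras at the critical level and Gelfand-Dikii algebras}, Int. J.
Mod. Phys. {\bf A7}, Suppl. 1A (1992) 197--215.

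\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski and C. Teleman, {\em The
strong Macdonald conjecture and Hodge theory on the loop Grassmannian},
Ann. of Math. {\bf 168} (2008) 175--220.

\bibitem[F1]{F1} E. Frenkel, {\em Wakimoto modules, opers and the
center at the critical level}, Adv. Math. {\bf 195} (2005) 297--404.

\bibitem[F2]{F2} E. Frenkel, {\em Langlands correspondence for loop
groups}, Cambridge University Press, 2007.

\bibitem[FG1]{FG1} E. Frenkel and D. Gaitsgory, {\em Weyl modules and
opers without monodromy}, arXiv:0706.3725.

\bibitem[FG2]{FG2} E. Frenkel and D. Gaitsgory, {\em Local geometric
Langlands correspondence: the spherical case}, arXiv:0711.1132.

\bibitem[FT]{FT} E. Frenkel and C. Teleman, {\em Self-extensions of
Verma modules and differential forms on opers}, Compos. Math. {\bf 142}
(2006) 477--500, arXiv:math/0401428.

\bibitem[GR]{GR} H. Grauert and O. Riemenschneider, {\em
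Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf
komplexen R\"aumen}, Invent. Math. {\bf 11} (1970) 263--292.

\bibitem[K1]{K1} B. Kostant, {\em The principal three-dimensional
subgroup and the Betti numbers of a complex simple Lie group}, Amer. J.
Math. {\bf 81} (1959) 973--1032.

\bibitem[K2]{K2} B. Kostant, {\em Lie group representations on
polynomial rings}, Amer. J. Math. {\bf 85} (1963) 327--404.

\bibitem[K3]{K3} B. Kostant, {\em On Whittaker vectors and
representation theory}, Invent. Math. {\bf 48} (1978) 101--184.

\bibitem[S]{S} W. Slofstra, {\em Twisted strong Macdonald theorems and
adjoint orbits}, arXiv:1105.2971.

\bibitem[WWW]{WWW} B. Wang, X. Wen and Y. Wen, {\em On the generic
fibers and true base of parabolic $\mathrm{SO}_{2n}$-Hitchin systems},
arXiv:2508.15714.

\end{thebibliography}

\end{document}
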